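# The Exact Value of Collaboration in Common Interest Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Letting groups of agents decide together can improve a multi-agent system. Existing analyses measure this improvement for particular utilities and equilibria, and leave open how much is attainable by any method. We answer that question for every family of admissible groups and every class of welfare functions closed under relabeling and averaging. The answer is the *coalitional correlation gap*, the fraction of welfare that survives when disjoint groups execute a correlated plan independently. We prove three results. 1) A designed common interest game attains this ratio, up to an arbitrarily small error, at all of its strong equilibria. Group best responses reach the same guarantee with communication polylogarithmic in the number of actions $m$. 2) No protocol and no utility design exceeds the ratio without $\Omega(m^{1/4})$ bits. 3) With groups of $k$ out of $n$ agents, the ratio for covering games is exactly $1-q\frac kn(1-\frac kn)^q$, where $q=\lfloor n/k\rfloor$. The same formula holds asymptotically for monotone submodular welfare, and we find the limit for every concave resource allocation game.

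## I. Introduction

A system designer can let each agent act alone, place all agents under one controller, or allow certain groups to decide jointly. Ferguson, Paccagnan, Pradelski, and Marden [1] studied the third option through the $k$-strong Nash equilibria of common interest games. For resource allocation, they computed the worst-case efficiency of these equilibria when agents maximize the welfare, and bounded the gain from redesigning the utility. Their convergence bound is $\mathcal O(m^n)$ up to a factor depending on $k$, and sparser collaboration structures were left for future work.

These results concern one architecture. Groups could instead keep memory, exchange prices, or pass information through shared members. To decide whether collaboration is worth its cost, a designer needs to know the best guarantee among all such schemes.

We determine that guarantee. Although groups may overlap and meet repeatedly, the best ratio is the one obtained when the agents split into disjoint groups that sample a common plan independently. In particular, groups of size $o(n)$ bring no asymptotic improvement for submodular welfare, whatever algorithm they run with polylogarithmic communication.

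Coalitional equilibria have also been analyzed through smoothness [2] and in congestion games [3]. Without collaboration, designed utilities attain $1-1/e$ for covering [4] and submodular welfare [5], and the Poisson concavity ratio governs polynomial-time approximation of concave welfare [6]. Networks that restrict what individual agents observe are treated in [7]. Our ratio extends the correlation gap [8], [9] from individuals to groups.

The closest impossibility results concern parties with separate inputs. They combine random partition systems [10] with set disjointness [11], [12], and Roughgarden [13] showed how such bounds limit the price of anarchy. We use both ideas. Overlapping groups share inputs, however, and we know of no earlier algorithm-independent characterization for them. We handle the overlap by combining the allocation pattern of replicated secret sharing [14] with Sherstov's number-on-the-forehead bound [15]. Our design draws on short lists of strategies [16] and on approximating a distribution against a family of tests [17]; see [18] for another recent use of regularity in cooperative communication.

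***Organization –*** Section II gives the model. Section III states the characterization and evaluates it. Section IV constructs the optimal design and its dynamics, and Section V proves the matching impossibility results.

## II. Preliminaries

We write $\Delta(X)$ for the distributions on $X$ and extend functions to distributions by taking expectations.

### A. Collaborative Decision Making

Each agent $i\in N=[n]$ has a finite universe $X_i$ of conceivable actions. Let $X=\prod_iX_i$ and $m=\max_i|X_i|\ge2$. The welfare $W:X\to\mathbb R_{\ge0}$ is public, and $\|W\|$ denotes its maximum. The nonempty set $\mathcal A_i\subseteq X_i$ of feasible actions is known only to agent $i$. Put $\mathcal A=\prod_i\mathcal A_i$ and $\mathrm{OPT}=\max_{a\in\mathcal A}W(a)$.

A *collaboration set* $\mathcal C$ is a family of nonempty groups that contains all singletons and is closed under taking nonempty subsets. We exclude the centralized case $N\in\mathcal C$. Let $H=|\mathcal C|$, let $\Gamma_1,\dots,\Gamma_J$ be the maximal groups, and let $k$ be the largest group size. The set of all groups of size at most $k$ is $\mathcal C_{[k]}$.

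**Definition 1.** A *protocol* writes a public transcript one bit at a time, using a shared random string. The public information selects a group $\Gamma\in\mathcal C$, which computes the next bit from that information and $(\mathcal A_i)_{i\in\Gamma}$. At termination, the public information determines a joint action in $\mathcal A$. The *cost* is the largest possible number of bits.

Computation is unrestricted. Any learning rule in which groups take turns announcing actions is a protocol.

**Definition 2.** A *$b$-bit design* consists of nonempty signal sets $S_i(\mathcal A_i)\subseteq\{0,1\}^b$, a common utility $U$ on signal profiles, and a possibly random outcome rule that maps admissible profiles into $\mathcal A$. Neither $U$ nor the outcome rule depends on the action sets. A profile is a *$\mathcal C$-strong Nash equilibrium* if no group in $\mathcal C$ can raise $U$ by changing its signals.

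Any maximizer of $U$ is an equilibrium. The utility rules of [1] are designs whose signals are the actions themselves.

A protocol or design *guarantees $(c,\varepsilon)$* for $W$ if its expected welfare is at least $c\cdot\mathrm{OPT}-\varepsilon\|W\|$ for all action sets. For a design, this must hold at every equilibrium.

### B. The Coalitional Correlation Gap

Let $\Pi(\mathcal C)$ be the set of partitions of $N$ into groups from $\mathcal C$. For $\mu\in\Delta(X)$ and any partition $P$ of $N$, define
$$W_P(\mu)=W\Big(\bigotimes_{\Gamma\in P}\mu_\Gamma\Big),$$
where $\mu_\Gamma$ is the marginal on $\Gamma$. Thus each group draws its own sample of the plan $\mu$ and plays its part.

**Definition 3.** The *coalitional correlation gap* of a class $\mathcal W$ of $n$-agent welfare functions is
$$\rho(\mathcal C,\mathcal W)=\inf_{W\in\mathcal W,\ \mu:\,W(\mu)>0}\ \max_{P\in\Pi(\mathcal C)}\frac{W_P(\mu)}{W(\mu)}.$$

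We assume that $\mathcal W$ contains a nonzero function, so point masses show that $\rho\le1$. Call $\mathcal W$ *closed* if it is closed under two operations:

- *Relabeling:* replacing $W$ by $W(\varphi_1(\cdot),\dots,\varphi_n(\cdot))$ for arbitrary maps $\varphi_i:X_i'\to X_i$.
- *Averaging* finitely many functions on the same universe.

The following classes are closed.

- **Submodular welfare**, $\mathcal W_{\rm sub}$. Here $W(a)=f(\{a_1,\dots,a_n\})$ for a nonnegative monotone submodular $f$ on the disjoint union of the $X_i$.
- **Resource allocation**, $\mathcal W_w$. Each action uses a subset of $R$ resources, and $W(a)=\sum_rv_rw(|a|_r)$, where $v_r\ge0$ and $|a|_r$ counts the users of $r$. As in [1], $w(0)=0$ and $w(y)>0$ for $y\ge1$. Averaging takes a disjoint union of resources.
- **Covering**, $\mathcal W_{\rm cov}$, which is the case $w(y)=\min\{y,1\}$.

### C. Summary of Contributions

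1) Theorem 1 shows that $\rho(\mathcal C,\mathcal W)$ is both the best ratio of any protocol and the best strong price of anarchy of any design, subject to polylogarithmic communication. Theorem 2 and Proposition 1 evaluate it.

2) Theorem 3 gives a design attaining $\rho$ and bounds the number of group updates it needs. Corollary 1 turns it into a resource-by-resource utility rule.

3) Section V proves the impossibility half of Theorem 1. That bound is intended for fixed $\mathcal C$ and growing $m$. Proposition 2 gives a bound for best-response dynamics that applies to covering games with only polynomially many resources in $n$.

## III. Quantifying the Value of Collaboration

### A. Common Interest Games

**Theorem 1.** *Let $\mathcal C$ be a collaboration set, $\mathcal W$ a closed class, and $\rho=\rho(\mathcal C,\mathcal W)$.*

*(a) For every $W\in\mathcal W$ and $\varepsilon\in(0,1)$, both a design and a protocol guarantee $(\rho,\varepsilon)$ using $\mathrm{poly}(H,\log m,1/\varepsilon)$ bits.*

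*(b) For every $\delta\in(0,1]$ there is $\varepsilon_0>0$ such that, for every $m$, some $W'\in\mathcal W$ with universes of size $m$ has the following property. Every protocol guaranteeing $(\rho+\delta,\varepsilon_0)$ for $W'$ has cost $\Omega\big(\delta(m/4^J)^{1/4}\big)$. Every $b$-bit design with this guarantee has $nb+J=\Omega\big((m/4^J)^{1/4}\big)$.*

The implied constants are absolute. Parts (a) and (b) are proved in Sections IV and V. Since $nm$ bits reveal all action sets, $\rho$ is the point at which the required communication jumps from polylogarithmic to polynomial in $m$. Part (b) also shows that no utility rule of [1] has a $k$-strong price of anarchy above $\rho(\mathcal C_{[k]},\mathcal W_w)$.

### B. Submodular Welfare and Resource Allocation Games

For $\alpha\in(0,1]$, let $q=\lfloor1/\alpha\rfloor$ and
$$\pi(\alpha)=(\underbrace{\alpha,\dots,\alpha}_{q},\,1-q\alpha).$$
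Let $Z_\alpha$ be a sum of independent Bernoulli variables with these means, and let $Z_0$ be Poisson with mean one. Write $Z_\alpha^{(x)}$ for a sum of $x$ independent copies of $Z_\alpha$. Define
$$c(\alpha)=1-q\alpha(1-\alpha)^q,\qquad c(0)=1-\tfrac1e,\qquad c_w(\alpha)=\inf_{x\in\mathbb N,\,x\ge1}\frac{\mathbb E\,w(Z_\alpha^{(x)})}{w(x)}.$$
Note that $c(\alpha)=\mathbb P(Z_\alpha\ge1)$.

**Theorem 2.** *(i) For all $1\le k<n$, we have $\rho(\mathcal C_{[k]},\mathcal W_{\rm cov})=c(k/n)$. If $k$ divides $n$, the same value is attained when collaboration is confined to $n/k$ fixed disjoint teams.*

*(ii) If $n\to\infty$ and $k/n\to\alpha\in[0,1]$, then $\rho(\mathcal C_{[k]},\mathcal W_{\rm sub})\to c(\alpha)$.*

*(iii) In the same limit, $\rho(\mathcal C_{[k]},\mathcal W_w)\to c_w(\alpha)$ for every nondecreasing concave $w$ on the nonnegative integers.*

The proof is in the appendix. At $\alpha=0$ the limits are $1-1/e$ and the Poisson concavity ratio of [6], both of which are attainable without collaboration. On the other hand, $c$ is strictly increasing, so in covering games every increase in $k$ improves the optimal guarantee.

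Maximizing $W$ directly does not realize this value. Take resources $r_{ij}$ of value $1$ for $i\ne j$, and resources $r_i$ of value $n-k$. Agent $i$ covers either $\{r_{ij}:j\ne i\}$ or $\{r_{ji}:j\ne i\}\cup\{r_i\}$. If all choose the first action and $\zeta\le k$ of them switch, they lose $\zeta(n-\zeta)$ and gain $\zeta(n-k)$. This profile is therefore a $k$-strong equilibrium, with efficiency $(n-1)/(2n-k-1)$. For $n=20$ we obtain the following comparison.

| $k$ | 1 | 2 | 5 | 10 | 15 |
|---|---|---|---|---|---|
| This equilibrium of $U=W$ | 0.500 | 0.514 | 0.559 | 0.655 | 0.792 |
| Optimal guarantee $c(k/n)$ | 0.642 | 0.651 | 0.684 | 0.750 | 0.813 |

For an arbitrary collaboration set, one parameter determines the benefit up to a constant factor. Let $\tau$ be the fractional covering number of $\mathcal C$. This is the least total weight that can be placed on groups so that every agent lies in groups of total weight at least one.

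**Proposition 1.** *For every collaboration set,*
$$\frac1{6e\tau}\le\rho(\mathcal C,\mathcal W_{\rm cov})-\Big(1-\frac1e\Big)\le\frac1{e\tau}.$$

The proof is in the appendix.

## IV. Utility Design and Coalitional Dynamics

### A. An Optimal Design

Fix $W\in\mathcal W$, scaled so that $\|W\|=1$, and set
$$\lambda=\frac{4Hn\ln m}{\varepsilon},\qquad L=\Big\lceil\frac{2H\lambda}{\varepsilon}\Big\rceil .$$
Agent $i$'s signal lists $L$ actions from $\mathcal A_i$ for each group containing $i$. A signal profile $\sigma$ therefore gives each $\Gamma\in\mathcal C$ a list $\sigma_{\Gamma,1},\dots,\sigma_{\Gamma,L}$ of feasible group actions. Let $y_\Gamma$ be the uniform distribution on that list. The outcome $\mathrm{out}(\sigma)$ is a joint action of largest welfare among those in which every agent plays an action from its own signal.

The utility measures how well the lists can imitate a plan $\mu\in\Delta(X)$, which may use infeasible actions. For each action $z\in X_{-\Gamma}$ of the other agents, the shortfall of group $\Gamma$ is
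$$D_\Gamma(z)=W(\mu_\Gamma,z)-W(y_\Gamma,z).$$
We aggregate shortfalls with the convex function $\Phi(D)=\lambda^{-1}\ln\big(1+\sum_ze^{\lambda D(z)}\big)$. Writing $D^+=\max\{0,\max_zD(z)\}$, we have
$$D^+\le\Phi(D)\le D^++\frac{\varepsilon}{4H},\tag{1}$$
$$\Phi(D+E)\le\Phi(D)+\langle\nabla\Phi(D),E\rangle+\frac\lambda2\|E\|_\infty^2.\tag{2}$$
Inequality (1) uses $1+|X_{-\Gamma}|\le m^n$. For (2), the second derivative of $\Phi$ along $E$ is $\lambda$ times the variance of a random variable bounded by $\|E\|_\infty$. The common utility is
$$U(\sigma)=\max_{\mu\in\Delta(X)}\Psi(\mu,y),\qquad\Psi(\mu,y)=\rho W(\mu)-\sum_{\Gamma\in\mathcal C}\Phi(D_\Gamma).\tag{3}$$

**Lemma 1.** *Let $a^\star\in\mathcal A$, and let $\sigma^{\Gamma,s}$ be obtained from $\sigma$ by overwriting $\sigma_{\Gamma,s}$ with $a^\star_\Gamma$. Then*
$$W(\mathrm{out}(\sigma))\ge U(\sigma),\tag{4}$$
$$\sum_{\Gamma\in\mathcal C}\sum_{s=1}^L\big[U(\sigma^{\Gamma,s})-U(\sigma)\big]\ge\rho W(a^\star)-\frac\varepsilon2-U(\sigma).\tag{5}$$

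*Proof.* Let $\mu$ attain the maximum in (3). Choose $P\in\Pi(\mathcal C)$ with $W_P(\mu)\ge\rho W(\mu)$. In the product $\bigotimes_{\Gamma\in P}\mu_\Gamma$, replace $\mu_\Gamma$ by $y_\Gamma$ one group at a time. The other groups play independently of $\Gamma$, so each replacement loses at most $D_\Gamma^+\le\Phi(D_\Gamma)$. Since $\Phi\ge0$,
$$W\Big(\bigotimes_{\Gamma\in P}y_\Gamma\Big)\ge\rho W(\mu)-\sum_{\Gamma\in\mathcal C}\Phi(D_\Gamma)=U(\sigma).$$
The outcome rule considers every joint action in the support of this product, which proves (4).

For (5), let $\nu_\Gamma=\nabla\Phi(D_\Gamma)$ and $p_\Gamma(a_\Gamma)=\sum_z\nu_\Gamma(z)W(a_\Gamma,z)$. Then $p_\Gamma$ is the gradient of $\Psi$ in $y_\Gamma$. The function $\Psi$ is jointly concave, and its derivative in $\mu$ along any feasible direction is nonpositive. Compare $(\mu,y)$ with the point masses at $a^\star$, where every shortfall vanishes. By (1),
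$$\rho W(a^\star)-\frac\varepsilon4\le U(\sigma)+\sum_\Gamma\big[p_\Gamma(a^\star_\Gamma)-p_\Gamma(y_\Gamma)\big].\tag{6}$$
Overwriting one entry changes $D_\Gamma$ by at most $1/L$ in each coordinate. Keeping $\mu$ fixed and applying (2) gives
$$U(\sigma^{\Gamma,s})-U(\sigma)\ge\frac{p_\Gamma(a^\star_\Gamma)-p_\Gamma(\sigma_{\Gamma,s})}{L}-\frac{\lambda}{2L^2}.$$
Sum over $\Gamma$ and $s$, and use (6) together with $H\lambda/(2L)\le\varepsilon/4$. ∎

### B. Asynchronous Best Responses

Initially each agent announces one feasible action, and these actions fill all lists. At each step, a uniformly random group replaces one entry of its list, choosing the position and the new group action to maximize $U$.

**Theorem 3.** *Every $\mathcal C$-strong Nash equilibrium of (3) has welfare at least $\rho\,\mathrm{OPT}-\varepsilon/2$. From any initial profile, the expected welfare after*
$$t\ge HL\ln\frac{2(H+1)}\varepsilon$$
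*steps is at least $\rho\,\mathrm{OPT}-\varepsilon$.*

*Proof.* Take $a^\star$ optimal. At an equilibrium, every term on the left of (5) is nonpositive, and (4) gives the first claim.

Let $G_t=\rho\,\mathrm{OPT}-\varepsilon/2-U(\sigma^t)$. A best response gains at least as much as inserting $a^\star_\Gamma$ at a random position. Hence (5) gives
$$\mathbb E\,G_{t+1}\le\Big(1-\frac1{HL}\Big)\mathbb E\,G_t.$$
By (1), $U\ge-H-\varepsilon/4$, so $G_0\le H+1$. Thus $\mathbb E\,G_t\le\varepsilon/2$, and (4) completes the proof. ∎

A signal has at most $HL\lceil\log_2m\rceil$ bits, and an update announces one position and one group action. This proves Theorem 1(a).

For submodular welfare, one preliminary round makes the protocol's guarantee multiplicative. Each agent announces its feasible action of largest singleton value. All actions with singleton value above the best announced one are then removed from the universes. By subadditivity $\|W\|\le n\,\mathrm{OPT}$, so accuracy $\varepsilon/n$ yields $(\rho-\varepsilon)\mathrm{OPT}$.

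### C. Resource Allocation Games

Evaluating (3) can be expensive for a general $W$. For resource allocation, the construction can be applied to each resource separately. Let $\bar w=\max_{y\in[n]}w(y)$ and $\kappa=\bar w/\min_{y\in[n]}w(y)$.

**Corollary 1.** *For $\mathcal W_w$ there is a design $U(\sigma)=\sum_rv_r\,u(\sigma^r)$, where $\sigma^r$ records which listed actions use $r$, whose equilibria have welfare at least $(\rho-\varepsilon)\mathrm{OPT}$. The dynamics reach this welfare in expectation within $\mathrm{poly}(H,\kappa,R,1/\varepsilon)$ steps.*

*Proof.* Let $u$ be $\bar w$ times the utility (3) for the one-resource game $w(\sum_iz_i)/\bar w$ on $\{0,1\}^N$, with accuracy $\varepsilon'=\varepsilon/(\kappa R)$. Resources that no feasible action uses contribute a constant to $U$, so we omit them. The remaining resources satisfy $V:=\bar w\sum_rv_r\le\kappa R\cdot\mathrm{OPT}$.

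Summing (5) over resources gives (5) for $U$, with error $\varepsilon'V/2$. For (4), let $\mu^r$ be the maximizing plan for resource $r$. Apply Definition 3 to the product plan $\bigotimes_r\mu^r$, on the universe of all resource subsets. This gives a single partition $P$ for which the replacement argument can be summed over resources. The proof of Theorem 3 now applies with $G_0\le(H+1)V$ and total error $\varepsilon'V\le\varepsilon\,\mathrm{OPT}$. ∎

For fixed $n$, the rule $u$ is the value of a concave program of fixed dimension. A group's update maximizes a sum of per-resource terms, as in [1].

## V. Limits of Collaborative Communication

### A. Hard Instances

Put $M=m-1$. For $j\in\{0,\dots,M\}^n$, let $P(j)$ be the partition that groups agents with the same nonzero index and leaves each agent with index $0$ alone.

**Lemma 2.** *Let $W\in\mathcal W$, $\mu\in\Delta(X)$, $K=\|W\|$, and $\eta>0$. Some average $W'$ of $d=\lceil K^2\eta^{-2}n\ln(2m)\rceil$ relabelings of $W$, on universes $\{0,\dots,M\}$, satisfies*
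$$|W'(j)-W_{P(j)}(\mu)|\le\eta\quad\text{for all }j.$$

*Proof.* Draw $a^1,\dots,a^{M+n}$ independently from $\mu$. Set $\varphi_i(0)=a_i^{M+i}$, and $\varphi_i(h)=a_i^h$ for $h\in[M]$. The relabeled welfare at $j$ has mean $W_{P(j)}(\mu)$ and lies in $[0,K]$. Average $d$ independent copies. By Hoeffding's inequality and a union bound, the failure probability is at most $2m^ne^{-2d\eta^2/K^2}<1$. ∎

Given $\delta$, set $\eta=\delta/10$. Choose $W$ and $\mu$, scaled so that $W(\mu)=1$, with $W_P(\mu)\le\rho+\eta$ for all $P\in\Pi(\mathcal C)$. Take $W'\in\mathcal W$ from Lemma 2, and put $\theta=\rho+2\eta$ and $\varepsilon_0=\eta/K$. We use action sets that contain $0$. Two facts follow.

**(F1)** If $P(j)\in\Pi(\mathcal C)$, then $W'(j)\le\theta$.

**(F2)** Suppose some nonzero index is feasible for all agents. Then any protocol, or any equilibrium of a design, with guarantee $(\rho+\delta,\varepsilon_0)$ yields $W'>\theta$ with probability at least $\delta/2$.

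To verify (F2), note that $\mathrm{OPT}\ge1-\eta$ and
$$(\rho+\delta)\mathrm{OPT}-\eta\le\mathbb E\,W'\le\theta+\mathbb P(W'>\theta)\,\mathrm{OPT}.$$
The probability is therefore at least $\rho+\delta-(\rho+3\eta)/(1-\eta)\ge\delta/2$.

### B. Arbitrary Protocols and Designs

We use the following theorem of Sherstov [15]. There are $J$ players and strings $x^1,\dots,x^J\in\{0,1\}^M$, and player $g$ sees every string except $x^g$. The strings are *disjoint* if no position equals one in all of them. Deciding disjointness with shared randomness and error at most $1/3$ requires $\Omega((M/4^J)^{1/4})$ broadcast bits. The same lower bound holds for nondeterministically certifying that the strings are disjoint.

*Proof of Theorem 1(b).* Associate player $g$ with the maximal group $\Gamma_g$, and define
$$\mathcal A_i=\{0\}\cup\{h\in[M]:\ x^g_h=1\text{ for every }g\text{ with }i\notin\Gamma_g\}.\tag{7}$$
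The action sets of the members of $\Gamma_g$ do not depend on $x^g$. Player $g$ therefore knows them and can act for any subgroup of $\Gamma_g$.

Suppose the strings are disjoint. Each $h\in[M]$ has some $g$ with $x^g_h=0$, and then only members of $\Gamma_g$ can play $h$. By (F1), every feasible joint action has welfare at most $\theta$. If the strings are not disjoint, some index is feasible for everyone and (F2) applies.

Given a protocol, the players simulate it $\lceil3/\delta\rceil$ times. They declare an intersection exactly when some run has welfare above $\theta$. The error is at most $e^{-3/2}<1/3$, which proves the bound for protocols.

Given a design, use a signal profile $\sigma$ as a certificate. Player $g$ checks that the signals in $\Gamma_g$ are admissible and that no subgroup of $\Gamma_g$ can raise $U$. The players accept if all checks pass and the outcome of $\sigma$ has welfare at most $\theta$ with probability one. On disjoint inputs an equilibrium exists and is accepted. On other inputs, (F2) excludes every certificate. This certifies disjointness with $nb+J$ bits. ∎

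For resource allocation, $W'$ has $R=\mathcal O(\log m)$ resources when $\mathcal C$, $w$, and $\delta$ are fixed. Exceeding $\rho$ by a constant thus requires $2^{\Omega(R)}$ bits, whereas Corollary 1 comes within $\varepsilon$ of $\rho$ using polynomially many.

### C. Best-Response Dynamics

Theorem 1(b) is informative only when $m\gg4^J$. Best-response dynamics admit a stronger bound.

In a *best-response protocol*, the public history and shared randomness select a group $\Gamma$ and an ordering of $X_\Gamma$ at each step. The group announces its first feasible action in that ordering. The output is assembled from announced actions. This covers the dynamics of Section IV and those of [1], even with history-dependent utilities.

**Proposition 2.** *A best-response protocol guaranteeing $(\rho+\delta,\varepsilon_0)$ for $W'$ needs at least $\delta M/(2kJ^k)$ steps.*

*Proof.* Independently for each $h\in[M]$, make $h$ feasible for exactly the members of a uniformly random maximal group. Call this the base instance.

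Simulate a step of group $\Gamma$ by scanning its ordering and skipping actions already known to be infeasible. For each remaining action, reveal the groups assigned to its unrevealed indices, and stop if the action is feasible. Each such trial reveals at most $k$ indices. It succeeds with conditional probability at least $J^{-k}$, because some maximal group contains $\Gamma$. Hence $t$ steps reveal at most $tkJ^k$ indices in expectation.

Now make an independent, uniformly random index $h^\star$ feasible for everyone. The run agrees with the base run until $h^\star$ is revealed, which happens with probability at most $tkJ^k/M$. Otherwise the output is feasible in the base instance, and (F1) applies. Fact (F2) gives $tkJ^k/M\ge\delta/2$. ∎

For covering with $\mathcal C_{[k]}$, the appendix exhibits a one-resource game attaining $\rho$ with $K=1$. Lemma 2 then gives $R=\mathcal O(\delta^{-2}n\log m)$. Since $J^k\le2^{n^2}$, exceeding $c(k/n)$ by $\delta$ takes $2^{\Omega(\delta^2R/n)}$ steps once $R$ is a sufficiently large multiple of $n^3/\delta^2$.

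## VI. Conclusion

For every collaboration set and closed class of welfare functions, the coalitional correlation gap is the best guarantee available with polylogarithmic communication. Strong equilibria of a suitable common interest game attain it, so other protocols offer no better worst-case ratio.

Three questions remain open here. The first is the exact gap for submodular welfare at finite $n$. The second is whether Proposition 2 extends to arbitrary protocols. The third is whether the design can be made computationally efficient for general submodular welfare.

## Appendix

*Proof of Theorem 2.* We prove the upper bounds first, then the exact covering bound, and finally the two asymptotic lower bounds.

*1) Upper bounds.* Let $Y$ be a sum of independent Bernoulli variables whose means lie in $[0,\alpha]$ and total one. For concave $\phi$,
$$\mathbb E\,\phi(Y)\le\mathbb E\,\phi(Z_\alpha).\tag{8}$$
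This is a classical comparison in the manner of [19]. With the sum of two means fixed, the expectation is a constant plus their product times an expected second difference of $\phi$, which is nonpositive. We may therefore move any two means in $(0,\alpha)$ apart until one reaches $0$ or $\alpha$. Repeating this produces $\pi(\alpha)$, up to zeros and order.

Consider one resource of value one, which each agent may use or not. Under $\mu$, draw $x$ agents uniformly with replacement, and let the drawn agents use it. Then $W(\mu)\ge(1-\binom x2/n)\,w(x)$.

Under a partition $P$, each group $\Gamma$ makes its own $x$ draws, and each draw lands in $\Gamma$ with probability $|\Gamma|/n\le k/n$. The load is at most the total number of such draws. Applying (8) to one round of draws at a time gives
$$W_P(\mu)\le\mathbb E\,w\big(Z^{(x)}_{k/n}\big).$$

For covering, $x=1$ gives $\rho\le c(k/n)$. The same bound follows for $\mathcal W_{\rm sub}\supseteq\mathcal W_{\rm cov}$. The law of $Z_\alpha$ is weakly continuous on $[0,1]$, its second moment is at most two, and $w(y)\le w(1)y$. Hence $\mathbb E\,w(Z_\alpha^{(x)})$ is continuous in $\alpha$. Letting $n\to\infty$ and then taking the infimum over $x$ proves the upper bounds in (ii) and (iii).

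*2) Covering.* Fix a plan $\mu$ and a resource. Let $p_i$ be the probability that $i$ is its lowest-numbered user. Write $p(\Gamma)=\sum_{i\in\Gamma}p_i$ and $\bar p=p(N)$, so that $\mu$ covers the resource with probability $\bar p$. Under $P$, it is uncovered with probability at most
$$\prod_{\Gamma\in P}\big(1-p(\Gamma)\big).\tag{9}$$

Choose $P$ uniformly among partitions with sizes $n\,\pi(k/n)$, omitting an empty part. The expectation of (9) is symmetric in $p$ and affine in each coordinate, and it has nonnegative mixed second derivatives. Equalizing two coordinates therefore cannot decrease it. For fixed $\bar p$, a maximizer with least $\sum_ip_i^2$ must be uniform.

The resource is thus covered with probability at least
$$1-\prod_g\big(1-\bar p\,\pi_g(k/n)\big)\ge\bar p\,c(k/n),$$
since the left side is concave in $\bar p\in[0,1]$ and vanishes at zero. The law of $P$ is the same for all resources, so summing gives $\rho\ge c(k/n)$.

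For $q=n/k$ fixed teams, the arithmetic–geometric mean inequality bounds (9) by $(1-\bar p/q)^q$, and the same conclusion follows. This proves (i).

*3) Independent labels.* Let $W$ belong to the class in (ii) or (iii). Let $\pi=(\pi_1,\dots,\pi_\ell)$ be a probability vector, and draw $a^1,\dots,a^\ell$ independently from $\mu$. Each agent independently chooses label $g$ with probability $\pi_g$ and plays $a_i^g$. Denote the expected welfare by $V_\pi$.

Given the samples, this welfare is the restriction of a nonnegative monotone submodular function $F$ on $N\times[\ell]$. In (ii), take $F(S)=f(\{a_i^g:(i,g)\in S\})$. In (iii), take the load of a resource $r$ to be the number of pairs $(i,g)\in S$ for which $a_i^g$ uses $r$.

Let $B$ contain each pair $(i,g)$ independently with probability $\pi_g$. Then
$$V_\pi\ge\mathbb E\,F(B).\tag{10}$$
To see this, change one agent at a time. Selecting exactly one of its pairs adds the $\pi$-weighted sum of their marginal values. By submodularity, selecting them independently adds at most that sum.

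For (ii), let $B_g=B\cap(N\times[g])$. Submodularity and monotonicity give
$$\mathbb E\big[F(B_g)-F(B_{g-1})\big]\ge\pi_g\big(W(\mu)-\mathbb E\,F(B_{g-1})\big).$$
Iterating yields $V_\pi\ge\big(1-\prod_g(1-\pi_g)\big)W(\mu)$. For $\pi=\pi(\alpha)$, this is $c(\alpha)W(\mu)$.

For (iii), fix a resource with loads $Q_1,\dots,Q_\ell$ in the $\ell$ samples. These are independent and identically distributed. Its contribution to $\mathbb E\,F(B)$ is $v_r\,\mathbb E\,\psi(Q_1,\dots,Q_\ell)$, where
$$\psi(x_1,\dots,x_\ell)=\mathbb E\,w\Big(\sum_g\mathrm{Bin}(x_g,\pi_g)\Big)$$
and the binomials are independent. Concavity of $w$ makes all mixed differences of $\psi$ nonpositive.

Any function $\chi$ of two variables with nonpositive mixed differences satisfies $\chi(x,x')+\chi(x',x)\ge\chi(x,x)+\chi(x',x')$. Thus $\mathbb E\,\chi(Q,Q')\ge\mathbb E\,\chi(Q,Q)$ for independent copies $Q,Q'$. Replacing $Q_2,Q_3,\dots$ successively by $Q_1$ gives
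$$\mathbb E\,\psi(Q_1,\dots,Q_\ell)\ge\mathbb E\,\psi(Q_1,\dots,Q_1).\tag{11}$$
For $\pi=\pi(\alpha)$, we have $\psi(x,\dots,x)=\mathbb E\,w(Z_\alpha^{(x)})\ge c_w(\alpha)w(x)$. Summing over resources yields $V_\pi\ge c_w(\alpha)W(\mu)$.

*4) Enforcing the group size.* Suppose $\alpha>0$. Take $\pi=\pi(\alpha)$ and fix $\xi\in(0,1)$. After drawing labels, discard each agent independently with probability $\xi$. By submodularity, the remaining pairs have expected value at least $(1-\xi)V_\pi$.

Each label class now has a binomial size with mean at most $(1-\xi)\alpha n$. With probability $1-o(1)$, uniformly in $W$ and $\mu$, every class has at most $k$ members. On this event, adding the discarded agents as singletons gives a partition in $\Pi(\mathcal C_{[k]})$ and cannot reduce the value. Conditional on any labeling and choice of discarded agents, the expected value of the remaining pairs is at most $\ell W(\mu)$ by subadditivity. Therefore
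$$\max_PW_P(\mu)\ge(1-\xi)V_\pi-o(1)\,W(\mu).$$
Letting $n\to\infty$ and then $\xi\to0$ proves the lower bounds for $\alpha>0$.

For $\alpha=0$, fix $n$, take $\pi$ uniform on $[\ell]$, and let $\ell\to\infty$. All labels are distinct with probability tending to one, so $V_\pi$ tends to $W_P(\mu)$ for the partition into singletons. The bound for (ii) tends to $(1-1/e)W(\mu)$. In (11), we have $Q_1\le n$ and $\psi(x,\dots,x)\to\mathbb E\,w(Z_0^{(x)})$ for each $x$. This gives $c_w(0)W(\mu)$ for (iii). ∎

*Proof of Proposition 1.* Put $\alpha=1/\tau$. Linear programming duality gives $p\in\Delta(N)$ with $p(\Gamma)\le\alpha$ for all $\Gamma\in\mathcal C$. Let a single resource be used by one agent drawn from $p$. By (8),
$$\rho\le c(\alpha)\le1-(1-\alpha)^{1/\alpha}\le1-\frac{1-\alpha}e.$$

For the lower bound, normalize an optimal fractional cover to a distribution on groups. By deleting members at random, arrange that every agent is included with probability exactly $\alpha$. Draw groups independently, and let $T_j$ consist of the agents first included in draw $j$. Almost surely, the nonempty $T_j$ form a partition in $\Pi(\mathcal C)$.

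Fix a resource, with $p$ and $\bar p$ as in (9), and let $Q=\sum_jp(T_j)^2\le1$. Since $\mathbb E\,p(T_j)=\bar p\,\alpha(1-\alpha)^{j-1}$, Jensen's inequality gives
$$\mathbb E\,Q\ge\frac{\bar p^{\,2}\alpha}{2-\alpha}\ge\frac{\bar p^{\,2}\alpha}2.$$
The product (9) is at most $e^{-\bar p-Q/2}\le e^{-\bar p}(1-Q/3)$. For $\bar p>0$, the probability of coverage is therefore at least
$$\bar p\left(\frac{1-e^{-\bar p}}{\bar p}+\frac{\alpha\,\bar p\,e^{-\bar p}}6\right).$$
The expression in parentheses has derivative at most $-(1-2/e)+1/6<0$ on $(0,1]$. It is thus at least its value at $\bar p=1$, which is $1-1/e+\alpha/(6e)$. Summing over resources completes the proof. ∎
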